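# When Is the T-dual of a Hermitian Space Complex?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when T-duality produces an integrable almost complex structure, without assuming worldsheet supersymmetry or the Kähler condition. One identity gives the Nijenhuis tensor after an arbitrary $O(k,k)$ transformation, and yields a necessary and sufficient condition on a given background. We then solve the existence problem on any compact complex manifold with a free holomorphic action of a circle or a totally real torus. A Hermitian metric and a B-field with complex T-dual exist exactly when a Dolbeault class vanishes and an averaged positivity condition holds. In that case the two spaces are holomorphic quotients of one complex manifold. We list the allowed fluxes on every compact complex surface with a free holomorphic circle action.

## 1 Introduction

T-duality identifies string theories on target spaces which differ in metric and in topology. Its action on the metric and the B-field is the Buscher rule [2], and almost complex structures are carried along by an algebraic rule [3, 4]. Integrability is a differential condition, so it need not survive. It matters because holomorphic methods are available only in duality frames where it holds.

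With extended worldsheet supersymmetry the answer is known. The complex structure is then parallel for the connection whose torsion is the H-flux, and the dual is complex [3, 4]. Cavalcanti and Gualtieri proved this globally for pluriclosed and generalized Kähler torus bundles [5]. Recently Cusenza treated circle bundles with a parallel almost complex structure whose Nijenhuis tensor is a three-form [6]. The algebraic rule has been extended to heterotic gauge backgrounds [7], and the torsion classes of $SU(3)$-structures under three T-dualities were studied in [8].

Kimura, Sasaki and Shiozawa dropped supersymmetry [1]. They computed the dual Nijenhuis tensor for one isometry, and found that the Kähler condition is sufficient for integrability while hermiticity is not. This leaves two questions. Which backgrounds have a complex dual? If a given background fails, can another metric and B-field on the same complex manifold succeed?

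We answer the first question for all $O(k,k)$ transformations. Our main result answers the second for circles and totally real tori. The answer contains a dynamical obstruction which can forbid one sign of the flux and allow the other.

Several ideas come from earlier work. For one isometry and $B=0$, the dual is the product structure associated with an almost contact structure on the orbit space, so its integrability is normality in the sense of Sasaki and Hatakeyama [9]. Complex manifolds were built from normal almost contact structures in [10], and from transversely holomorphic foliations in [11]. Our averaging argument follows Schwartzman's treatment of cross sections [12]. Describing a dual pair as two quotients goes back to Roček and Verlinde [13].

The plan is as follows. Section 2 fixes the conventions. Section 3 derives the transformation of the Nijenhuis tensor. Section 4 contains the local criterion, the existence theorem, the quotient description, the classification for surfaces, and examples. Section 5 concludes. Appendix A collects linear algebra, and Appendix B gives the averaging argument.

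## 2 Conventions

### 2.1 Geometrical objects

Let $\mathcal M$ be a $2n$-dimensional space with Riemannian metric $g$ and flux $H=dB$. Let $J$ be a $g$-orthogonal almost complex structure of chirality $\pm$. The two chiralities are treated separately, so $J_+$ and $J_-$ need not commute, and we drop the subscript. We set

$$
\omega(X,Y)=g(JX,Y),\qquad g(\hat\nabla_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z),
$$

$$
N(X,Y)=[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y].
$$

These agree with [1]. For $(1,0)$ vector fields, $N(X,Y)=-4[X,Y]^{0,1}$.

We use adapted coordinates $(x^i,y^a)$, $a=1,\dots,k$, and write $K_a=\partial/\partial y^a$. The constant combinations of the $K_a$ form the Lie algebra $\mathfrak t$. A field is *invariant* if it is independent of $y$, and $g,B,J$ are invariant. With $K^\flat=g(K,\cdot)$, define

$$
\mathcal F_a=dK_a^\flat\pm i_{K_a}H. \tag{2.1}
$$

For invariant $X$ we have $\nabla_{K_a}X=\nabla_XK_a$. The Killing equation then gives $g(\hat\nabla_aX,Y)=\frac12\mathcal F_a(X,Y)$, and hence

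$$
(\hat\nabla_a\omega)(X,Y)=\tfrac12\{\mathcal F_a(JX,Y)+\mathcal F_a(X,JY)\}. \tag{2.2}
$$

Thus $\hat\nabla_aJ=0$ if and only if $\mathcal F_a$ has type $(1,1)$.

For $(1,0)$ vector fields $X,Y$ and $K\in\mathfrak t$, we have $\omega(K,X)=-i\,g(K,X)$. Therefore

$$
(d\,i_K\omega)(X,Y)=-i\,dK^\flat(X,Y)-2i\,g(K,[X,Y]^{0,1}).
$$

Since $d\,i_K\omega=-i_Kd\omega$, we obtain

$$
\mathcal F_a(X,Y)=(\pm H-i\,d\omega)(K_a,X,Y)-2g(K_a,[X,Y]^{0,1}). \tag{2.3}
$$

### 2.2 T-duality transformation rule

To a vector $X$ we attach the covector $\lambda_m=(B_{mn}\mp g_{mn})X^n$. A constant matrix

$$
h=\begin{pmatrix}A&\beta\\ C&D\end{pmatrix}\in O(k,k)
$$

acts on $(X^a,\lambda_a)$ and fixes $(X^i,\lambda_i)$. The dual fields are defined by $\lambda'=(B'\mp g')X'$. The map $Q:X\mapsto X'$ is

$$
(QX)^i=X^i,\qquad (QX)^a=\theta^a(X),\qquad
\theta^a=A^a{}_b\,dy^b+\beta^{ab}\big(i_{K_b}B\mp K_b^\flat\big). \tag{2.4}
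$$

It is an isometry from $g$ to $g'$ (Appendix A). The dual almost complex structure is [3]

$$
J'=QJQ^{-1}.
$$

For $k=1$, $A=D=0$ and $\beta=C=1$, this is the Buscher transformation used in [1].

We denote the dual Killing vectors by $K'_a$ and write $QK_b=(Q_0)^a{}_bK'_a$. We also define

$$
\Theta=\mp Q_0^{-1}\beta,\qquad \mathfrak a=\operatorname{span}_a\{\beta^{ab}K_b\}\subset\mathfrak t. \tag{2.5}
$$

The constant subspace $\mathfrak a$ consists of the directions that are actually dualized. Appendix A shows that at each point $\Theta$ induces an isomorphism $\mathfrak a^*\to\mathfrak a$, and that the symmetric part of its inverse is $g|_{\mathfrak a}$. For the Buscher transformation, $\Theta=1/g_{yy}$.

## 3 Full description

In this section we impose no condition on $J$ or $H$ beyond invariance.

### 3.1 Lie bracket

Let $X,Y$ be invariant. The components of $QX$ and $QY$ depend only on $x^i$. Hence $[QX,QY]^i=[X,Y]^i$, and

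$$
[QX,QY]^a=X\theta^a(Y)-Y\theta^a(X)=\theta^a([X,Y])+d\theta^a(X,Y).
$$

Invariance of $B$ gives $d\,i_{K_b}B=-i_{K_b}H$, so $d\theta^a=\mp\beta^{ab}\mathcal F_b$. We find

$$
Q^{-1}[QX,QY]=[X,Y]+\Theta^{ab}\mathcal F_b(X,Y)\,K_a. \tag{3.1}
$$

### 3.2 Nijenhuis tensor

We insert (3.1) into the four terms of $N'$ and use (2.2). The result is

$$
Q^{-1}N'(QX,QY)=N(X,Y)+2\Theta^{ab}\Big\{(\hat\nabla_b\omega)(JX,Y)\,K_a-(\hat\nabla_b\omega)(X,Y)\,JK_a\Big\}. \tag{3.2}
$$

Both sides are tensors, so this holds for all $X,Y$. It replaces the component formulas of [1, Section 3.4] and extends them to every $h$. In particular, $J'$ is integrable if and only if

$$
\big([X,Y]+\Theta^{ab}\mathcal F_b(X,Y)K_a\big)^{0,1}=0
\quad\text{for all }(1,0)\text{ vector fields }X,Y. \tag{3.3}
$$

## 4 Integrability after T-duality

We first fix the background. Afterwards we fix only the complex manifold and the flux class.

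### 4.1 A given background

**Result 1.** *Let $J$ be integrable.*

*(a) Suppose the dualized orbits are totally real, $\mathfrak a\cap J\mathfrak a=0$, on a dense set. Then $J'$ is integrable if and only if $\hat\nabla_KJ=0$ for all $K\in\mathfrak a$. Equivalently, $dK^\flat\pm i_KH$ has type $(1,1)$ for all $K\in\mathfrak a$.*

*(b) Suppose $\dim\mathfrak a=2$ and the dualized orbits are complex curves with $(1,0)$ tangent vector $Z$. Then $J'$ is integrable if and only if $i_ZH^{3,0}=0$.*

By (3.3), the vector $\Theta^{ab}\mathcal F_b(X,Y)K_a\in\mathfrak a_{\mathbb C}$ must have type $(1,0)$. In case (a), the only such vector in $\mathfrak a_{\mathbb C}$ is zero. Since $\Theta$ is invertible on $\mathfrak a^*$, the forms $\mathcal F^{2,0}$ must vanish along $\mathfrak a$. Continuity and (2.2) give (a).

In case (b), the skew part of $\Theta^{-1}$ is a multiple of $\omega|_{\mathfrak a}$, so $\Theta^{-1}$ is a $J$-invariant bilinear form. It therefore maps $\mathbb CZ$ onto the annihilator of $Z$. Writing $Z=z^aK_a$, the condition becomes $z^a\mathcal F_a(X,Y)=0$. Since $(d\omega)^{3,0}=0$, (2.3) turns this into $H(Z,X,Y)=0$, which proves (b).

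A single isometry always falls under (a), and (3.2) gives the size of the failure:

$$
|N'|^2=\frac{8}{g_{yy}}\,|\hat\nabla_y\omega|^2. \tag{4.1}
$$

Only one directional derivative enters. The implication $\nabla\omega\neq0\Rightarrow N'\neq0$ in Table 1 of [1] therefore has exceptions, and (4.1) identifies all of them. The condition in (b) is automatic if $H=0$ or $n=2$.

T-duality can also create integrability. Take $k=1$ and $d\omega=H=0$. By (2.3), the left side of (3.3) is the projection of $[X,Y]^{0,1}$ orthogonal to $K$ and $JK$. So the Buscher dual of an almost Kähler space is complex exactly when $N$ takes values in the span of $K$ and $JK$.

### 4.2 Existence on a compact complex manifold

Now let $\mathcal M$ be a compact connected complex manifold. A torus $T=\mathbb R^k/\mathbb Z^k$ acts freely and holomorphically, with totally real orbits. The last condition is automatic for $k=1$. Let $\pi:\mathcal M\to S$ be the quotient, $\eta^a$ a connection, and $c^a=[d\eta^a]\in H^2(S,\mathbb R)$.

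We use the standard global form of T-duality [14]. Fix a closed invariant three-form $H_0$ with $i_{K_a}i_{K_b}H_0=0$. The forms

$$
F'_a=i_{K_a}H_0
$$

are closed and descend to $S$. We assume that their classes $c'_a$ are integral. The dual space $\mathcal M'$ is a principal $T'$-bundle over $S$ with a connection $\eta'_a$ of curvature $F'_a$.

A *background* is a pair $(g,b)$ consisting of an invariant Hermitian metric and an invariant two-form. Its flux $H=H_0+db$ can be any invariant representative of $[H_0]$. We take chirality $+$. For chirality $-$, replace $c'$ by $-c'$ in all the criteria.

Locally $\eta'_a=dy'_a+A'_a$, and we may take $B=b+A'_a\wedge dy^a$ plus a form on $S$. For the full duality $A=D=0$, $\beta=C=1$, the rule (2.4) becomes the global statement

$$
\pi'_*QX=\pi_*X,\qquad \eta'_a(QX)=-\alpha_a(X),\qquad \alpha_a:=K_a^\flat-i_{K_a}b. \tag{4.2}
$$

Moreover $\mathcal F_a=d\alpha_a+F'_a$. By Result 1(a), $J'$ is integrable if and only if

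$$
(d\alpha_a+F'_a)^{0,2}=0. \tag{4.3}
$$

The vector fields $JK_a$ are holomorphic and commute with each other and with $T$. Let $\mathcal P$ be the set of probability measures on $\mathcal M$ invariant under all their flows. For invariant real one-forms $\alpha_a$, put

$$
m_{ab}=\alpha_a(K_b),\qquad \Lambda_{ab}(\mu)=\int_{\mathcal M}m_{(ab)}\,d\mu\qquad(\mu\in\mathcal P). \tag{4.4}
$$

Our main result is the following.

**Result 2.** *There is a background whose T-dual is complex if and only if both of the following hold.*

*(i) Each $(F'_a)^{0,2}$ has zero class in $H^{0,2}_{\bar\partial}(\mathcal M)$.*

*(ii) For some invariant real solution of (4.3), the matrix $\Lambda(\mu)$ is positive definite for every $\mu\in\mathcal P$.*

*Necessity.* Equation (4.3) says $(F'_a)^{0,2}=-\bar\partial\alpha_a^{0,1}$, which gives (i). For a background, $m_{(ab)}=g(K_a,K_b)$ is positive definite at every point, which gives (ii).

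*Sufficiency.* Condition (i) says that (4.3) has solutions, and averaging over $T$ makes them invariant. Take a solution as in (ii). In Appendix B we construct invariant real functions $u_a$ such that $\alpha_a+du_a\circ J$ has $m_{(ab)}$ positive definite at every point. This change preserves (4.3), because $d(du_a\circ J)$ has type $(1,1)$. We may therefore assume pointwise positivity.

It remains to realize $\alpha$ by a background. The vectors $K_a,JK_a$ are independent and span a complex subbundle. On it we set

$$
g(K_a,K_b)=g(JK_a,JK_b)=m_{(ab)},\qquad g(K_a,JK_b)=0.
$$

We extend $g$ by any invariant Hermitian metric on an invariant complex complement. The forms $\sigma_a=K_a^\flat-\alpha_a$ then have $\sigma_a(K_b)$ antisymmetric. Consequently

$$
b=\eta^a\wedge\sigma_a-\tfrac12\sigma_a(K_b)\,\eta^a\wedge\eta^b
$$

satisfies $i_{K_a}b=\sigma_a$. The background $(g,b)$ reproduces $\alpha$ through (4.2), so its dual is complex. This proves Result 2.

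The unknown in (ii) is finite-dimensional. Changing $\alpha_a^{0,1}$ by $\bar\partial$ of an invariant function changes $\alpha_a$ by $dv_a+du_a\circ J$, with $u_a,v_a$ real and invariant. This changes $m_{ab}$ by $(JK_b)u_a$, which has zero integral against every $\mu\in\mathcal P$. So (ii) is a convex condition on an affine space modelled on $k$ copies of $H^{0,1}_{\bar\partial}(\mathcal M)^T$.

The criterion depends on the flux only through $c'$, since an exact change of $F'_a$ on $S$ is absorbed in $\alpha_a$. Let $\mathcal K\subset H^2(S,\mathbb R)^k$ be the subspace of real classes satisfying (i). Let $\mathcal A\subset\mathcal K$ be the set of *admissible* classes, those which also satisfy (ii). We record three properties.

1. $\mathcal A$ is a convex cone, because solutions can be added and rescaled by positive constants.
2. $-c\in\mathcal A$, as we see from $\alpha=\eta$ and $F'=-d\eta$.
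3. If $0\in\mathcal A$, then $\mathcal A=\mathcal K$. Indeed, we may add a large multiple of a pointwise positive solution for $F'=0$ to any solution of (4.3).

If $\mathcal M$ admits a Kähler metric, we average it over $T$ and take $\alpha_a=K_a^\flat$. Then $0\in\mathcal A$, and (i) is the only obstruction.

### 4.3 The dual as a holomorphic quotient

We next identify the dual complex manifold for any background satisfying (4.3).

**Result 3.** *There is a complex manifold $\mathcal X$ of dimension $n+k$ with commuting holomorphic actions of $T_{\mathbb C}$ and $T'_{\mathbb C}$, each free and proper, such that*

$$
(\mathcal M,J)=\mathcal X/T'_{\mathbb C},\qquad(\mathcal M',J')=\mathcal X/T_{\mathbb C}.
$$

Let $\mathcal C=\mathcal M\times_S\mathcal M'$ and $\mathcal X=\mathcal C\times\mathbb R^k$, with coordinates $r_a$ on the last factor. We declare the $(1,0)$-forms to be spanned by those of $\mathcal M$ and by

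$$
\rho_a=dr_a+i(\eta'_a+\alpha_a).
$$

Since $d\rho_a=i\mathcal F_a$ has type $(1,1)$, this structure is integrable. It makes $\mathcal X\to\mathcal M$ a holomorphic principal $T'_{\mathbb C}$-bundle.

The torus $T$ acts holomorphically through the factor $\mathcal M$, and $\rho_a(K_b)=im_{ab}$. Hence $dr_a(JK_b)=-m_{ab}$ on $\mathcal X$. These functions are bounded, so the $JK_b$ generate a complete $\mathbb R^k$-action $\Phi_w$.

For $z\in\mathcal X$, the map $w\mapsto-r(\Phi_wz)$ has Jacobian $m$, whose symmetric part is uniformly positive. This map is strongly monotone, and hence a diffeomorphism of $\mathbb R^k$. Every $\mathbb R^k$-orbit therefore meets $\mathcal C=\{r=0\}$ exactly once, transversally. It follows that $T_{\mathbb C}$ acts freely and properly, with quotient $\mathcal C/T=\mathcal M'$.

Finally, let $X\in T^{1,0}\mathcal M$. By (4.2), the vector $(X,QX)$ is tangent to $\mathcal C$ and annihilated by $\bar\rho_a$. It thus has type $(1,0)$ on $\mathcal X$. Its image is $QX$, so the quotient complex structure is $J'$. This proves Result 3.

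Holomorphic data on the two sides are related as well. Consider the involutive distribution $\mathcal D=\{(X,QX):X\in T^{0,1}\mathcal M\}$ on $\mathcal C$, and the complex of forms along it. Functions on $\mathcal C$ of $T'$-weight $w$ define a holomorphic line bundle $L_w$ on $\mathcal M$. Functions of $T$-weight $p$ define $L'_p$ on $\mathcal M'$. The distribution $\mathcal D$ projects isomorphically onto both $T^{0,1}\mathcal M$ and $T^{0,1}\mathcal M'$. So the part of the complex of weight $(p,w)$ is a weight space of both Dolbeault complexes, and

$$
H^q(\mathcal M,L_w)_p\cong H^q(\mathcal M',L'_p)_w. \tag{4.5}
$$

This is a holomorphic counterpart of the exchange of momentum and winding in [15].

### 4.4 Compact complex surfaces

For $n=2$ and $k=1$ we can compute $\mathcal A$ in all cases. Here $S$ is a three-manifold, so every integral class $c'$ arises from a flux, namely $H_0=\eta\wedge F'$. The field $JK$ projects to a nowhere vanishing field $\xi$ on $S$. We call $\xi$ *sectional* if some closed one-form $\gamma$ on $S$ satisfies $\gamma(\xi)>0$ everywhere.

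**Result 4.** *The admissible classes are those in Table 1. All classes are taken in real cohomology.*

| Surface and action | A complex T-dual exists exactly for |
|---|---|
| $b_1(\mathcal M)$ even | $\pi^*c'$ of type $(1,1)$ |
| $b_1(\mathcal M)$ odd, $c=0$ | $c'=0$ |
| $b_1(\mathcal M)$ odd, $c\ne0$, $\xi$ sectional | $c'\in\mathbb R\,c$ |
| $b_1(\mathcal M)$ odd, $c\ne0$, $\xi$ not sectional | $c'\in\mathbb R_{<0}\,c$ |

*Table 1: Fluxes allowing a complex T-dual of a compact complex surface.*

We use two classical theorems.

- A compact complex surface with even $b_1$ admits a Kähler metric [17].
- If $b_1$ is odd, the intersection form is negative definite on the real classes represented by closed $(1,1)$-forms [16, Chapter IV].

The first row follows from the first theorem and the end of Section 4.2.

Let $b_1(\mathcal M)$ be odd and $c'\in\mathcal K$. The class $\pi^*c'$ is represented by the closed $(1,1)$-form $d\alpha+F'$. Its square vanishes because $\dim S=3$, so $\pi^*c'=0$. The Gysin sequence gives $c'\in\mathbb Rc$. Since $-c\in\mathcal A$, we have $\mathcal K=\mathbb Rc$, and the second row follows.

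Suppose now that $c\neq0$. By properties 1–3, $\mathcal A=\mathbb Rc$ if $0\in\mathcal A$, and $\mathcal A=\mathbb R_{<0}c$ otherwise. We must show that $0\in\mathcal A$ exactly when $\xi$ is sectional.

If $d\gamma=0$ and $\gamma(\xi)>0$, take $\alpha=\pi^*\gamma\circ J$. Then $\alpha^{0,1}=-i(\pi^*\gamma)^{0,1}$ is $\bar\partial$-closed and $\alpha(K)=\gamma(\xi)>0$. Hence $0\in\mathcal A$.

Conversely, let $0\in\mathcal A$. Then $\mathcal M'=S\times S^1$ carries an invariant integrable $J'$. Since $c\neq0$, the Gysin sequence gives $b_1(S)=b_1(\mathcal M)$. Thus $b_1(\mathcal M')$ is even, and $\mathcal M'$ has an invariant Kähler form $\omega'$. The form $i_{K'}\omega'$ is closed, descends to $S$, and is positive on $J'K'$. By (4.2), $QK=-\alpha(K)K'$, so $J'K'$ projects to $-\xi/\alpha(K)$. Therefore $\gamma=-i_{K'}\omega'$ is positive on $\xi$. This proves Result 4.

### 4.5 Examples

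#### Conformally Kähler Einstein spaces

Let $g=u^{-2}g_0$ on a connected space, with $g_0$ Kähler and $u$ nonconstant, and let $H=0$. Suppose $K$ preserves $g_0$, $u$ and $J$. Then

$$
\mathcal F^{2,0}=-2u^{-1}(du\wedge K^\flat)^{2,0}.
$$

Since $Ku=0$, the Buscher dual is complex exactly when $\operatorname{grad}u$ is parallel to $JK$.

If $g$ is Einstein, the conformal transformation of the Ricci tensor shows that the $g_0$-Hessian of $u$ is $J$-invariant. So $K_0=J\operatorname{grad}_{g_0}u$ is a holomorphic Killing field, as in [18]. T-duality along $K_0$ gives a complex space away from its zeros.

No other such direction does so. If $K=fK_0$ with both fields holomorphic, the real function $f$ is holomorphic and hence constant. This applies to the Euclidean Kerr, Taub-bolt and Chen–Teo metrics, which are Ricci-flat and conformally Kähler but not Kähler [18, 19].

#### Calabi–Eckmann manifolds

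Take $S^{2p+1}\times S^{2q+1}$ with $p\geq2$, its standard Hermitian structure, and $H=0$. Let $\eta_1,\eta_2$ be the Hopf connections, with curvatures $F_1,F_2$. For the first Hopf field, $dK^\flat$ is a multiple of $F_1$ and has type $(1,1)$. Both $J'_+$ and $J'_-$ are integrable.

No choice of metric brings this example under the supersymmetric results. Indeed, $dd^c(\eta_1\wedge\eta_2)$ is a nonzero multiple of $F_1^2+F_2^2$. Thus $F_1^p\wedge F_2^q$ is $dd^c$-exact. It is also nonzero and semidefinite, so $\int\omega\wedge F_1^p\wedge F_2^q\neq0$ for every Hermitian form $\omega$. This excludes $dd^c\omega=0$.

#### Hopf surface

On $\mathcal M=(\mathbb C^2\setminus0)/(z\sim2z)$, consider the actions

$$
(z_1,z_2)\mapsto(e^{2\pi it}z_1,\ e^{2\pi i\epsilon t}z_2),\qquad\epsilon=\pm1.
$$

In both cases $b_1(\mathcal M)=1$, $S\cong S^2\times S^1$, and $c$ generates $H^2(S)$. The flow of $JK$ is $(e^{-2\pi t}z_1,e^{-2\pi\epsilon t}z_2)$.

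For $\epsilon=+1$, the form $-d\log|z|$ is positive on $\xi$. Every flux class allows a complex dual.

For $\epsilon=-1$, the curves $z_1=0$ and $z_2=0$ project to closed orbits of $\xi$. On these orbits $d\log|z|$ has periods of opposite sign. This form spans $H^1(S,\mathbb R)$, so $\xi$ is not sectional, and only one sign of the flux is allowed. In particular, for exact flux the dual is $S^2\times T^2$. That space admits complex structures, but $J'$ is non-integrable for every background.

#### Iwasawa manifold

Let $\varphi^1,\varphi^2,\varphi^3$ be the standard $(1,0)$-forms, with $d\varphi^1=d\varphi^2=0$ and $d\varphi^3=-\varphi^1\wedge\varphi^2$. Let $K$ generate a circle in the central two-torus, and take $H_0=0$.

If $(d\alpha)^{0,2}=0$, then $\int d\alpha\wedge\varphi^{123}\wedge\bar\varphi^3=0$ by type. Stokes' theorem gives $\int\alpha\wedge\varphi^{123}\wedge\bar\varphi^{12}=0$. Hence $\alpha(K)$ has zero mean for the standard volume measure, which lies in $\mathcal P$. Condition (ii) fails, so no background with exact flux has a complex dual along a central circle.

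On the other hand, the orbits of the central two-torus are complex curves. By Result 1(b), the dual along the whole two-torus is complex for every invariant Hermitian metric with $H=0$. The first Buscher transformation necessarily destroys integrability, and the second restores it.

## 5 Conclusion and discussions

We replaced the sufficient conditions for integrability after T-duality by exact ones. On a given background the criterion is (3.3). For one isometry of a Hermitian space, it asks only that $J$ be parallel along the Killing vector.

On a compact complex manifold, a suitable metric and B-field exist precisely under the two conditions of Result 2. The resulting dual pair consists of two holomorphic quotients of one space. For surfaces the criterion reduces to Table 1.

The identity (3.2) holds for all orbit types and both chiralities. Results 2–4 concern one chirality at a time, and they assume a free action with totally real orbits. We have not treated the existence problem for two prescribed structures $J_\pm$ simultaneously, or for tori whose orbits change type. Rotational T-duality, where $J$ is not invariant, also lies outside our analysis.

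## Appendix A Linear algebra of the transformation

The matrix $h$ preserves the pairing $\lambda(X)=\mp g(X,X)$. Thus $QX=0$ implies $X=0$, so $Q$ and $Q_0$ are invertible. The graphs of $B-g$ and $B+g$ are orthogonal for this pairing, and so are their images. The images are therefore the graphs of $B'\mp g'$ for a single pair $(g',B')$, and $g'(QX,QY)=g(X,Y)$.

Write $G_{ab}=g(K_a,K_b)$. We have $Q_0=A+\beta(B|_{\mathfrak t}\mp G)$, and $h\in O(k,k)$ gives $A\beta^{\rm T}+\beta A^{\rm T}=0$. Hence $Q_0\beta^{\rm T}+\beta Q_0^{\rm T}=\mp2\beta G\beta^{\rm T}$, or

$$
\Theta+\Theta^{\rm T}=2\,\Theta G\Theta^{\rm T}. \tag{A.1}
$$

If $\Theta^{\rm T}v=0$, then (A.1) gives $\Theta v=0$. The two matrices have equal rank, so their kernels agree. Consequently

$$
\operatorname{im}\Theta=\operatorname{im}\Theta^{\rm T}=\operatorname{im}\beta^{\rm T}=\mathfrak a,
$$

and $\Theta$ induces an isomorphism $\mathfrak a^*\to\mathfrak a$. Multiplying (A.1) by the inverses on $\mathfrak a$ gives $\Theta^{-1}+(\Theta^{-1})^{\rm T}=2G|_{\mathfrak a}$.

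## Appendix B From averaged to pointwise positivity

Let $\alpha$ be an invariant real solution of (4.3) with $\Lambda(\mu)>0$ for all $\mu\in\mathcal P$.

Invariance gives $i_{K_c}\mathcal F_a=-dm_{ac}$. Since $\mathcal F_a$ has type $(1,1)$, we have $\mathcal F_a(K_c,JK_b)=\mathcal F_a(K_b,JK_c)$. Therefore

$$
(JK_b)\,m_{ac}=(JK_c)\,m_{ab}. \tag{B.1}
$$

For $w\in\mathbb R^k$, let $\phi_w$ be the time-one flow of $w^cJK_c$ on $\mathcal M$. Define the invariant functions

$$
u^w_a=\int_0^1w^c\,m_{ac}\circ\phi_{tw}\,dt.
$$

The flows commute, so (B.1) gives

$$
(JK_b)\,u_a^w=\int_0^1\frac{d}{dt}\big(m_{ab}\circ\phi_{tw}\big)\,dt=m_{ab}\circ\phi_w-m_{ab}.
$$

Let $u_a^R$ be the average of $u_a^w$ over the ball $\mathbb B_R=\{|w|\leq R\}$. The matrix of $\alpha_a+du_a^R\circ J$ is then

$$
m^R_{ab}(x)=\frac1{\operatorname{vol}\mathbb B_R}\int_{\mathbb B_R}m_{ab}(\phi_wx)\,dw.
$$

We claim that $m^R_{(ab)}$ is positive definite everywhere for large $R$. Otherwise there are radii $R_j\to\infty$, points $x_j$ and unit vectors $v_j$ with $v_j^av_j^b\,m^{R_j}_{ab}(x_j)\leq0$.

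Let $\mu_j$ be the image of normalized Lebesgue measure on $\mathbb B_{R_j}$ under $w\mapsto\phi_wx_j$. By compactness, along a subsequence $v_j\to v$ and $\mu_j$ converges weakly to a probability measure $\mu$.

For fixed $w$, the symmetric difference of $\mathbb B_R$ and $\mathbb B_R+w$ has relative volume tending to zero. Hence $\mu$ is invariant under every $\phi_w$, so $\mu\in\mathcal P$. In the limit, $v^av^b\Lambda_{ab}(\mu)\leq0$, contrary to the assumption. The functions $u_a=u_a^R$ for large $R$ are those required in Section 4.2.

## References

[1] T. Kimura, S. Sasaki and K. Shiozawa, *T-duality on almost Hermitian spaces*, arXiv:2409.19931.

[2] T. H. Buscher, *A symmetry of the string background field equations*, Phys. Lett. B 194 (1987) 59.

[3] S. F. Hassan, *O(d,d;R) deformations of complex structures and extended worldsheet supersymmetry*, Nucl. Phys. B 454 (1995) 86.

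[4] I. T. Ivanov, B. Kim and M. Roček, *Complex structures, duality and WZW models in extended superspace*, Phys. Lett. B 343 (1995) 133.

[5] G. R. Cavalcanti and M. Gualtieri, *Generalized complex geometry and T-duality*, arXiv:1106.1747.

[6] A. Cusenza, *T-duality and the canonical symmetries of string backgrounds*, arXiv:2612.04214.

[7] S. Sasaki and K. Shiozawa, *Gauge-dressed complex geometry and T-duality in heterotic string theories*, arXiv:2605.11945.

[8] S. Fidanza, R. Minasian and A. Tomasiello, *Mirror symmetric SU(3)-structure manifolds with NS fluxes*, hep-th/0311122.

[9] S. Sasaki and Y. Hatakeyama, *On differentiable manifolds with certain structures which are closely related to almost contact structure II*, Tôhoku Math. J. 13 (1961) 281.

[10] M. Manjarín, *Normal almost contact structures and non-Kähler compact complex manifolds*, math/0612503.

[11] A. Haefliger and D. Sundararaman, *Complexifications of transversely holomorphic foliations*, Math. Ann. 272 (1985) 23.

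[12] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957) 270.

[13] M. Roček and E. Verlinde, *Duality, quotients, and currents*, Nucl. Phys. B 373 (1992) 630.

[14] P. Bouwknegt, J. Evslin and V. Mathai, Commun. Math. Phys. 249 (2004) 383; P. Bouwknegt, K. Hannabuss and V. Mathai, JHEP 03 (2004) 018.

[15] F. Han and V. Mathai, *T-duality in an H-flux: exchange of momentum and winding*, Commun. Math. Phys. 363 (2018) 333.

[16] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[17] N. Buchdahl, Ann. Inst. Fourier 49 (1999) 287; A. Lamari, Ann. Inst. Fourier 49 (1999) 263.

[18] A. Derdziński, *Self-dual Kähler manifolds and Einstein manifolds of dimension four*, Compositio Math. 49 (1983) 405.

[19] S. Aksteiner and L. Andersson, *Gravitational instantons and special geometry*, arXiv:2112.11863.
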